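\documentclass[a4paper,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\id}{\mathbb{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Turing instability on time-varying topologies: sharp conditions from networks to higher-order structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a static network, the onset of the Turing instability is decided by the dispersion relation. This tool is lost when the support changes in time or carries several non-commuting Laplacians. We determine exactly, for any number of species, the supremum of the growth rates that time-varying undirected, balanced and directed networks, as well as hypergraphs, can induce in a given reaction scheme. In each case we obtain a necessary and sufficient condition for the existence of a destabilizing support, with no assumption on time scales or commutation. For an activator and an inhibitor, the classical requirement $D_v/D_u>\kappa_c$ becomes $\max\{D_v/D_u,D_u/D_v\}>\kappa_c$ on undirected temporal networks, with the same constant $\kappa_c$. On directed temporal networks, with $D_u\neq D_v$, it becomes $|f_vg_u|>f_ug_v$, so that no species needs to be self-activating.
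\end{abstract}

\maketitle

\section{Introduction}

Diffusion usually erases differences, and yet it can create them. Turing showed that a stable equilibrium of reacting species may lose its stability once the species move at different rates \cite{Turing}. Othmer and Scriven studied the mechanism on lattices \cite{OS}, Nakao and Mikhailov on complex networks \cite{NM}, and Asllani et al.\ on directed ones \cite{Asllani}. The resulting theory, reviewed by Muolo, Giambagli, Nakao, Fanelli and Carletti \cite{Review}, rests on one operation: the perturbation is expanded on the eigenvectors of the Laplacian, and each mode is studied alone.

When the links change in time the modes are coupled, and much less is known. Petit et al.\ treated fast switching by averaging \cite{Petit}, and Van Gorder gave instability criteria for a single mode \cite{VanGorder}. Carletti and Fanelli derived the coupled equations for the modes and found, on a three-node example, that the Turing region shrinks \cite{CF}. Very recently, Ritchie extended these equations to species moving on different networks; they yield explicit inequalities for commuting Laplacians and must otherwise be solved numerically \cite{Ritchie}. The same obstacle arises on hypergraphs, even static ones \cite{Gambuzza,Muolo,Review}. Finally, the combined effect of direction and time dependence is listed in \cite{Review} as an open problem.

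A complementary line of work gives sufficient conditions for stability. Arcak \cite{Arcak} and Elragig and Townley \cite{ET} showed that a quadratic Lyapunov function shared by reaction and diffusion excludes patterns. Shafi allowed several Laplacians and non-symmetric weights \cite{Shafi}, while Aminzare and Sontag used non-Euclidean norms \cite{AS}. One might expect such conditions to be conservative, since a system can be stable under arbitrary switching without having a quadratic Lyapunov function \cite{DM}.

Our aim is to close the gap between the two approaches. Given the reactions and the diffusion coefficients, we ask whether \emph{some} support of a given kind yields the instability, and how fast the perturbation can then grow. Our upper bounds are Lyapunov estimates of the known type just recalled. The contribution of this work, new to the best of our knowledge, is the converse: we construct periodic networks whose growth rates come arbitrarily close to those bounds.

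In Sec.~\ref{sec:frame} we introduce the framework and state the result. It is proved in Sec.~\ref{sec:quad} for undirected and balanced networks, and in Sec.~\ref{sec:dir} for directed ones. In Sec.~\ref{sec:two} we make it explicit for two species, and Sec.~\ref{sec:higher} is devoted to higher-order interactions. The last Section discusses what remains open.

\section{Turing theory on temporal networks: optimal growth rate approach}\label{sec:frame}

\subsection{The framework and the linearized dynamics}

A temporal network on $n$ nodes is given by bounded, piecewise continuous weights $A_{ij}(t)\geq0$, $i\neq j$, where $A_{ij}$ refers to the link from $j$ to $i$. As in \cite{Review}, the degree is $k_i=\sum_jA_{ij}$ and the Laplacian is $L_{ij}=A_{ij}-\delta_{ij}k_i$. The network is \emph{undirected} if $A_{ij}=A_{ji}$ at all times. It is \emph{balanced} if $\sum_jA_{ij}=\sum_jA_{ji}$ for all $i$ at all times, which is the case in which transport conserves mass.

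Let us consider $m$ species, with concentrations $\vec x_i\in\mathbb R^m$ on node $i$, moving through $Q$ networks defined on the same nodes:
\begin{equation}\label{eq:model}
\dot{\vec x}_i=\vec f(\vec x_i)+\sum_{d=1}^Q D^{(d)}\sum_{j=1}^nL^{(d)}_{ij}(t)\,\vec x_j .
\end{equation}
Here $\vec f$ is smooth and each $D^{(d)}$ is a non-negative diagonal matrix. The usual setting is $Q=1$, for which we write $D=\diag(D_1,\dots,D_m)$. Larger $Q$ will account for multi-graphs and hypergraphs.

We denote by $\alpha(\cdot)$ the largest real part of the spectrum of a matrix and by $\rho(\cdot)$ its spectral radius. The symbols $\succ$ and $\succeq$ refer to the positive definite and semi-definite order on symmetric matrices. Assume that $\vec f(\vec x^{\,*})=0$ and that the Jacobian $J$ at $\vec x^{\,*}$ is stable, $\alpha(J)<0$. Let $X$ be the $n\times m$ matrix whose $i$-th row is the perturbation on node $i$. To first order,
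\begin{equation}\label{eq:lin}
\dot X=XJ^\top+\sum_{d}L^{(d)}(t)\,X D^{(d)} .
\end{equation}
The \emph{growth rate} is $\limsup_{t\to\infty}t^{-1}\log\|\Phi(t)\|$, where $\Phi$ is the propagator of Eq.~\eqref{eq:lin}. On a static network it is the maximum of the dispersion relation. We speak of Turing instability when it is positive. For a periodic network this means that a Floquet multiplier lies outside the unit disk, so that the homogeneous equilibrium of the nonlinear system \eqref{eq:model} is unstable as well.

\subsection{Sharp conditions for the instability}

We consider four classes of supports: undirected networks ($\mathrm U$); a single undirected network whose degrees never exceed a given $k>0$ ($\mathrm U_k$); balanced networks ($\mathrm B$); and a single arbitrary directed network ($\mathrm{Dir}$). For a class $\mathcal C$, let $\lambda_{\mathcal C}$ be the supremum of the growth rate over all temporal networks of the class, of any size. Thus $\lambda_{\mathcal C}>0$ if and only if some member of the class yields the instability.

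Write $J_\gamma=J-\gamma\id$. We call a matrix $P\succ0$ a \emph{certificate at level $\gamma$} if
\begin{equation}\label{eq:certJ}
PJ_\gamma+J_\gamma^\top P\preceq0
\end{equation}
and, depending on the class,
\begin{equation}\label{eq:certD}
\begin{aligned}
\mathrm U:&\quad PD^{(d)}+D^{(d)}P\succeq0\quad\forall d,\\
\mathrm U_k:&\quad P(J_\gamma-2kD)+(J_\gamma-2kD)^\top P\preceq0,\\
\mathrm B:&\quad PD^{(d)}=D^{(d)}P\quad\forall d .
\end{aligned}
\end{equation}
Let $\gamma_{\mathcal C}$ be the infimum of the levels at which a certificate exists. The identity is a certificate for large $\gamma$, and Eq.~\eqref{eq:certJ} gives $\gamma_{\mathcal C}\geq\alpha(J)$, hence $\gamma_{\mathcal C}$ is finite. Lastly, let $M$ be the matrix with entries $M_{ss}=J_{ss}$ and $M_{ss'}=|J_{ss'}|$ for $s\neq s'$.

\medskip\noindent\textbf{Main result.} \emph{For any number of species,}
\begin{equation}\label{eq:main1}
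\lambda_{\mathcal C}=\gamma_{\mathcal C}\qquad\text{for }\ \mathcal C=\mathrm U,\ \mathrm U_k,\ \mathrm B .
\end{equation}
\emph{If $D_1,\dots,D_m$ are positive and pairwise distinct, then}
\begin{equation}\label{eq:main2}
\lambda_{\mathrm{Dir}}=\alpha(M).
\end{equation}
\emph{All the suprema are approached by periodic networks. In Eq.~\eqref{eq:main1} the weights can be taken smooth in time. In Eq.~\eqref{eq:main2} it suffices to use $2m+4$ nodes and one link at a time.}\medskip

Let us observe that only $m\times m$ matrices appear on the right-hand sides: Eq.~\eqref{eq:main1} amounts to linear matrix inequalities, and Eq.~\eqref{eq:main2} to one eigenvalue.

\section{Undirected and balanced topologies}\label{sec:quad}

To prove Eq.~\eqref{eq:main1}, we follow the correlations between species instead of the Laplacian modes. After the upper bound, we show that the lack of a certificate produces a perturbation that rotates rigidly while growing. We then build a network hosting it.

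\subsection{Dynamics of the correlations and upper bound}

Let $\mathcal K$ be the convex cone of tuples $(G,H)=(G,H_1,\dots,H_Q)$ of $m\times m$ matrices with $G\succ0$ and
\begin{equation}\label{eq:cone}
\mathrm U:\ H_d\succ0,\qquad \mathrm U_k:\ 0\prec H_1\prec2kG,\qquad \mathrm B:\ H_d+H_d^\top\succ0 .
\end{equation}
The $H_d$ are symmetric in the first two cases. The closure $\overline{\mathcal K}$ is obtained by making all inequalities non-strict. We define the linear map
\begin{displaymath}
\Gamma_\gamma(G,H)=J_\gamma G+GJ_\gamma^\top-\sum_d\big(H_dD^{(d)}+D^{(d)}H_d^\top\big).
\end{displaymath}
For symmetric $P$ one has
\begin{equation}\label{eq:trace}
\tr(P\Gamma_\gamma)=\tr\big[(PJ_\gamma+J_\gamma^\top P)G\big]-2\sum_d\tr\big(D^{(d)}PH_d\big).
\end{equation}
We claim that, for $P\succeq0$,
\begin{equation}\label{eq:polar}
\tr(P\Gamma_\gamma)\leq0\ \text{ on }\overline{\mathcal K}\quad\Longleftrightarrow\quad P\text{ satisfies \eqref{eq:certJ} and \eqref{eq:certD}}.
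\end{equation}
For $\mathrm U$ this is immediate, since $G$ and the $H_d$ range independently over the positive semi-definite matrices. For $\mathrm U_k$, write $G=G_1+G_2$ and $H_1=2kG_2$, with independent $G_1,G_2\succeq0$. Their coefficients in Eq.~\eqref{eq:trace} are the matrices in Eqs.~\eqref{eq:certJ} and \eqref{eq:certD}. For $\mathrm B$, the antisymmetric part of $H_d$ is free, which forces $D^{(d)}P$ to be symmetric, i.e., $D^{(d)}P=PD^{(d)}$. The symmetric part adds no constraint, because a product of commuting positive semi-definite matrices is positive semi-definite.

Now let $X$ solve Eq.~\eqref{eq:lin}, and set $G=X^\top X$ and $H_d=-X^\top L^{(d)}X$. An undirected Laplacian obeys $0\preceq-L\preceq2(\max_ik_i)\id$ by Gershgorin's theorem. For a balanced network, $L+L^\top$ is the Laplacian of the undirected network $A+A^\top$. Hence $(G,H)\in\overline{\mathcal K}$ at all times. Moreover, $\dot G=2\gamma G+\Gamma_\gamma(G,H)$. For a certificate $P$ at level $\gamma$ we thus get
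\begin{displaymath}
\frac{d}{dt}\tr(XPX^\top)\leq2\gamma\tr(XPX^\top),
\end{displaymath}
which proves $\lambda_{\mathcal C}\leq\gamma_{\mathcal C}$. This is the Lyapunov function of \cite{Arcak,Shafi}.

\subsection{Derivation of the rotating modes}

The network without links has growth rate $\alpha(J)$, so we may assume $\gamma_{\mathcal C}>\alpha(J)$. Let us call a square matrix $S$ \emph{admissible} if $S\succ0$ for the class $\mathrm U$, if $0\prec S\prec2k\id$ for $\mathrm U_k$, and if $S+S^\top\succ0$ for $\mathrm B$. We prove the following statement.

\medskip\noindent\emph{If $\alpha(J)<\gamma<\gamma_{\mathcal C}$, there exist $r\leq m$, admissible $r\times r$ matrices $S_d$ and an antisymmetric $r\times r$ matrix $\Omega$ such that $\gamma$ is an eigenvalue of the operator}
\begin{equation}\label{eq:R}
\mathcal R\,W=WJ^\top-\sum_dS_dWD^{(d)}-\Omega W,\qquad W\in\mathbb R^{r\times m}.
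\end{equation}

In Kronecker form, $\mathcal R=J\otimes\id-\sum_dD^{(d)}\otimes S_d-\id\otimes\Omega$. An operator of this form governs the three-node example of Carletti and Fanelli \cite{CF}, where $\Omega$ describes the rotation of the eigenvectors. The use of a separating hyperplane to prove that a stability test is exact is borrowed from robust control \cite{MT,Shamma}. The destabilizing objects there are operators with memory, whereas we will need instantaneous Laplacians with non-negative weights.

We proceed by induction on $m$. Suppose first that $J$ and the $D^{(d)}$ have no common invariant subspace other than $\{0\}$ and $\mathbb R^m$, which includes the case $m=1$. We claim that $0\in\Gamma_\gamma(\mathcal K)$. Otherwise, this set being convex, there is a symmetric $P\neq0$ with $\tr(P\Gamma_\gamma)\leq0$ on $\mathcal K$, and hence on $\overline{\mathcal K}$. Taking $H=0$ gives $N=-(PJ_\gamma+J_\gamma^\top P)\succeq0$. Since $J_\gamma$ is stable,
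\begin{displaymath}
P=\int_0^\infty e^{J_\gamma^\top t}Ne^{J_\gamma t}\,dt\succeq0 ,
\end{displaymath}
and by Eq.~\eqref{eq:polar} $P$ satisfies Eqs.~\eqref{eq:certJ} and \eqref{eq:certD}.

Observe now that, whenever $PF+F^\top P$ is semi-definite, $\ker P$ is invariant under $F$. Indeed, $P\vec z=0$ gives $\vec z^{\,\top}(PF+F^\top P)\vec z=0$, thus $(PF+F^\top P)\vec z=0$, i.e., $PF\vec z=0$. The same invariance holds if $PF=FP$. In all three classes, $\ker P$ is therefore invariant under $J$ and every $D^{(d)}$. As $P\neq0$, the kernel is trivial. Then $P$ is a certificate at level $\gamma<\gamma_{\mathcal C}$, a contradiction.

We can thus pick $(G,H)\in\mathcal K$ with $\Gamma_\gamma(G,H)=0$, and define
\begin{displaymath}
W=G^{1/2},\qquad S_d=W^{-1}H_dW^{-1},\qquad \Omega=W^{-1}\Big(GJ_\gamma^\top-\sum_dH_dD^{(d)}\Big)W^{-1}.
\end{displaymath}
The $S_d$ are admissible by Eq.~\eqref{eq:cone}, and $\Omega+\Omega^\top=W^{-1}\Gamma_\gamma W^{-1}=0$. Finally, $\Omega W=WJ_\gamma^\top-\sum_dS_dWD^{(d)}$, which is $\mathcal RW=\gamma W$.

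Suppose next that there is a non-trivial common invariant subspace $V$. The $D^{(d)}$ are symmetric and commute, so they preserve $V^\perp$ and can be simultaneously diagonalized on $V$ and on $V^\perp$. In the resulting orthonormal basis they are still non-negative and diagonal, while
\begin{displaymath}
J=\begin{pmatrix}J'&F\\0&J''\end{pmatrix}.
\end{displaymath}
Let $\gamma'_{\mathcal C}$ and $\gamma''_{\mathcal C}$ be the thresholds of the two diagonal blocks. At any level $\beta$ above both, the blocks have certificates $P'$ and $P''$ for which the inequalities involving $J'$ and $J''$ are strict. For $P=\diag(P',cP'')$ we find
\begin{displaymath}
PJ_\beta+J_\beta^\top P=\begin{pmatrix}P'J'_\beta+J_\beta'^\top P'&P'F\\F^\top P'&c\,(P''J''_\beta+J_\beta''^\top P'')\end{pmatrix},
\end{displaymath}
which is negative definite for large $c$. The same applies to $J_\beta-2kD$, and the other conditions in Eq.~\eqref{eq:certD} hold block by block. Hence $\gamma_{\mathcal C}\leq\max\{\gamma'_{\mathcal C},\gamma''_{\mathcal C}\}$. One of the blocks has therefore a threshold larger than $\gamma$, and its eigenvalues have real parts at most $\alpha(J)<\gamma$. By induction, $\gamma$ is an eigenvalue of an operator \eqref{eq:R} for that block. With the same $S_d$ and $\Omega$, the full operator is block triangular and has the same eigenvalue. This concludes the induction.

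\subsection{Construction of the network}

The matrices $-S_d$ are not Laplacians, since their entries can have any sign. We now realize them exactly on an invariant subspace of a larger network, whose nodes lie on the unit sphere of $\mathbb R^r$.

Set $C_d=\id-S_d/k$. For $\mathrm U_k$ the operator norm satisfies $\|C_d\|<1$, and for $\mathrm U$ and $\mathrm B$ we choose $k$ large enough for this to hold. Fix an integer $\ell\geq1$ such that
\begin{displaymath}
\theta=\frac{\ell}{\ell+r-1}\geq\max_d\|C_d\| .
\end{displaymath}
By a theorem of Seymour and Zaslavsky \cite{SZ}, there are finitely many unit vectors $\vec y_1,\dots,\vec y_n\in\mathbb R^r$ such that the average over them of any polynomial of degree at most $\ell+1$ equals its average over the sphere. For $r=1$ one simply takes $\pm1$. Let $Y$ be the $n\times r$ matrix with rows $\vec y_i^{\,\top}$. Its columns have zero sum, and $Y^\top Y=(n/r)\id$.

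For an orthogonal matrix $R$ we define
\begin{equation}\label{eq:kernel}
K_{ij}(R)=\frac{(1+\vec y_i^{\,\top}R\,\vec y_j)^\ell}{n\,c_\ell}\geq0,
\end{equation}
where $c_\ell$ is the average of $(1+\vec e\cdot\vec z)^\ell$ over unit vectors $\vec z$, which does not depend on the unit vector $\vec e$. All rows and columns of $K(R)$ sum to one, and $K(R)$ is symmetric if $R$ is.

Under the probability density $(1+\vec e\cdot\vec z)^\ell/c_\ell$ on the sphere, the mean of $\vec z$ is parallel to $\vec e$ by symmetry. For $r\geq2$, the variable $(1+\vec e\cdot\vec z)/2$ has a Beta law with parameters $\ell+(r-1)/2$ and $(r-1)/2$, so that this mean equals $\theta\vec e$. For $r=1$ the same is obvious, with $\theta=1$. Taking $\vec e=R^\top\vec y_i$ we obtain
\begin{equation}\label{eq:KY}
K(R)\,Y=\theta\,YR .
\end{equation}

The matrix $C_d/\theta$ has norm at most one, hence it is a convex combination $\sum_ap_{d,a}R_{d,a}$ of orthogonal matrices. To see this, write its vector of singular values as a convex combination of the vertices of $[-1,1]^r$. If $C_d$ is symmetric, we use its eigenvalues instead and obtain symmetric $R_{d,a}$. Let us then set
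\begin{equation}\label{eq:network}
L^{(d)}(t)=k\Big[\sum_ap_{d,a}\,K\big(e^{\Omega t}R_{d,a}e^{-\Omega t}\big)-\id\Big].
\end{equation}
This is the Laplacian of a balanced network with degrees at most $k$, undirected when $S_d$ is symmetric, so it belongs to the required class. By Eq.~\eqref{eq:KY},
\begin{displaymath}
L^{(d)}(t)\,Y=-Ye^{\Omega t}S_de^{-\Omega t}.
\end{displaymath}
Therefore $X(t)=Ye^{\Omega t}W(t)$ solves Eq.~\eqref{eq:lin} whenever $\dot W=\mathcal RW$. The Frobenius norms of $X$ and $W$ are proportional, so the growth rate is at least $\alpha(\mathcal R)\geq\gamma$.

Lastly, an arbitrarily small change of $\Omega$ makes its rotation frequencies rational. The network \eqref{eq:network} is then periodic, and $\alpha(\mathcal R)$ changes arbitrarily little. Letting $\gamma$ increase to $\gamma_{\mathcal C}$ completes the proof of Eq.~\eqref{eq:main1}.

\section{Interplay between directed and time-varying topologies}\label{sec:dir}

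Without balance, the relevant quantity is the largest deviation of each species. For $\gamma>\alpha(M)$, the vector $\vec\eta=\int_0^\infty e^{(M-\gamma\id)t}(1,\dots,1)^\top dt$ is positive and satisfies $M\vec\eta\leq\gamma\vec\eta$ entrywise. Consider the norm $\max_{i,s}|X_{is}|/\eta_s$. Along Eq.~\eqref{eq:lin}, its logarithmic derivative is bounded by the maximum over $(i,s)$ of the diagonal coefficient plus the weighted moduli of the off-diagonal ones, namely of
\begin{displaymath}
J_{ss}-D_sk_i+D_s\sum_jA_{ij}+\sum_{s'\neq s}|J_{ss'}|\frac{\eta_{s'}}{\eta_s}=\frac{(M\vec\eta)_s}{\eta_s}\leq\gamma .
\end{displaymath}
Hence $\lambda_{\mathrm{Dir}}\leq\alpha(M)$. This estimate belongs to the theory of invariant rectangles \cite{CCS} and logarithmic norms \cite{AS}. It discards the signs of all interactions, and yet we will show that it cannot be improved. The reason is that a directed temporal network can move the species separately, although they all use the same links.

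\subsection{Selective transport of the species}

Let us order the species so that $0<D_1<\dots<D_m$, and denote by $\vec\xi_i$ the perturbation on node $i$. Suppose that only the link from $j$ to $i$ is active, with weight $w$, for a time $h/w$. As $w\to\infty$ the duration vanishes, and the propagator converges to the map
\begin{equation}\label{eq:pull}
\vec\xi_i\mapsto\vec\xi_j+e^{-hD}(\vec\xi_i-\vec\xi_j),
\end{equation}
all other nodes being unchanged. We say that $i$ is \emph{pulled} toward $j$. Let $\mathcal T$ be the closure of the set of finite products of such maps. It is closed under products and limits. Letting $h\to\infty$, it contains the map that copies node $j$ onto node $i$.

We reserve two auxiliary nodes $p$ and $q$, and let $b$ be any other node. Copy $b$ onto $p$, pull $p$ toward $q$, and copy $p$ onto $q$. By Eq.~\eqref{eq:pull}, this multiplies $\vec\xi_q-\vec\xi_b$ by $\id-e^{-hD}$. Fix $s<m$ and $D_s<\delta<D_{s+1}$, and repeat the three steps $\nu=\lfloor e^{h\delta}\rfloor$ times. As $h\to\infty$,
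\begin{displaymath}
\big(1-e^{-hD_{s'}}\big)^{\nu}\longrightarrow\begin{cases}0&\text{if }s'\leq s,\\1&\text{if }s'>s.\end{cases}
\end{displaymath}
Thus $\mathcal T$ contains a map that overwrites the first $s$ species of $q$ with those of $b$, preserves the other species of $q$, and affects no node other than $p$ and $q$.

Let now $i,b_1,\dots,b_m$ be non-auxiliary nodes, not necessarily distinct. Copy $b_m$ onto $q$. For $s=m-1,\dots,1$, overwrite the first $s$ species of $q$ with those of $b_s$. Then copy $q$ onto $i$. We have shown that \emph{$\mathcal T$ contains a map that gives to node $i$, for every $s$, the value of species $s$ found on node $b_s$, and leaves the other non-auxiliary nodes unchanged.}

\subsection{The amplification cycle}

Besides $p$ and $q$, we take two storage nodes $a_+$ and $a_-$, and $2m$ nodes labeled $(s,\pm)$. Fix $\tau>0$ and let $E=e^{\tau J}$. Let $|E|$ be its entrywise modulus and $\epsilon_{ss'}$ the sign of $E_{ss'}$, taken as $+$ for a vanishing entry. The cycle has three stages.
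\begin{enumerate}
\item Each node $(s,\pm)$ receives every species $s'$ from the storage node with sign $\pm\epsilon_{ss'}$.
\item All links are switched off for a time $\tau$.
\item Each storage node $a_\pm$ receives every species $s$ from the node $(s,\pm)$.
\end{enumerate}
The first and third stages belong to $\mathcal T$. Let $\Psi$ be the linear map of the whole cycle, and suppose that initially $\vec\xi_{a_\pm}=\pm\vec z$. After the first stage, species $s'$ on node $(s,\pm)$ equals $\pm\epsilon_{ss'}z_{s'}$. After the second, species $s$ on that node equals $\pm\sum_{s'}|E_{ss'}|z_{s'}$. After the third, $\vec\xi_{a_\pm}=\pm|E|\vec z$. The subspace $\vec\xi_{a_-}=-\vec\xi_{a_+}$ is therefore invariant, and $\Psi$ induces $|E|$ on a quotient of it. It follows that $\rho(\Psi)\geq\rho(|E|)$.

By the definition of $\mathcal T$, the map $\Psi$ is a limit of monodromy matrices of periodic networks with finite weights, at most one active link at a time, and periods tending to $\tau$. The spectral radius being continuous,
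\begin{displaymath}
\lambda_{\mathrm{Dir}}\geq\tau^{-1}\log\rho\big(|e^{\tau J}|\big).
\end{displaymath}
As $\tau\to0$ we have $(|E|-\id)/\tau\to M$. By the Perron--Frobenius theorem, $\rho(|E|)=\alpha(|E|)=1+\tau\alpha(M)+o(\tau)$. This proves Eq.~\eqref{eq:main2}.

\section{Turing conditions for two species}\label{sec:two}

Let us now take $Q=1$, $J=\left(\begin{smallmatrix}f_u&f_v\\g_u&g_v\end{smallmatrix}\right)$ with $\tr J<0<\det J$, and $D=\diag(D_u,D_v)\succ0$. We set $\kappa=D_v/D_u$ and label the species so that $f_u\geq g_v$. The best growth rate on static undirected networks is the maximum of the dispersion relation,
\begin{displaymath}
\lambda_{\mathrm S}(D_u,D_v)=\max_{s\geq0}\alpha(J-sD).
\end{displaymath}
It is positive exactly when $\det(J-sD)<0$ for some $s>0$, i.e., when $\kappa f_u+g_v>2\sqrt{\kappa\det J}$. This is the classical condition
\begin{equation}\label{eq:classical}
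f_u>0,\qquad\kappa>\kappa_c=\bigg(\frac{\sqrt{\det J}+\sqrt{-f_vg_u}}{f_u}\bigg)^2>1 .
\end{equation}

\subsection{Undirected networks and the exchange of the diffusion coefficients}

Shorten and Narendra proved that, for two stable real $2\times2$ matrices $F_1$ and $F_2$, there is $P\succ0$ with $PF_i+F_i^\top P\prec0$, $i=1,2$, if and only if neither $F_1F_2$ nor $F_1F_2^{-1}$ has a negative real eigenvalue \cite{SN}. Requiring strict inequalities does not change $\gamma_{\mathrm U}$: one raises the level slightly and adds a small multiple of $\id$ to $P$.

We apply the criterion to $F_1=J_\gamma$ and $F_2=-D$, with $\gamma>\alpha(J)$. It requires $J_\gamma-sD$ and $J_\gamma-sD^{-1}$ to be non-singular for all $s>0$. Both families have negative trace, and positive determinant at $s=0$, so this is equivalent to their stability for all $s\geq0$. Since $D^{-1}$ is proportional to $\diag(D_v,D_u)$, Eq.~\eqref{eq:main1} gives
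\begin{equation}\label{eq:swap}
\lambda_{\mathrm U}=\max\big\{\lambda_{\mathrm S}(D_u,D_v),\ \lambda_{\mathrm S}(D_v,D_u)\big\}.
\end{equation}
Stated differently, \emph{undirected temporal networks can achieve exactly what static ones could if the two diffusion coefficients were allowed to be exchanged.} No protocol lowers the required contrast $\kappa_c$, but the faster species may be the activator.

For bounded degrees we apply the criterion to $J$ and $J-2kD$. A $2\times2$ matrix with positive determinant has a negative real eigenvalue exactly when its trace is at most $-2\sqrt{\det}$. Hence $\lambda_{\mathrm U_k}<0$ if and only if
\begin{equation}\label{eq:bounded}
\det(J-sD)>0\quad\forall s\in[0,2k],\qquad\tr\big[J(J-2kD)\big]>-2\sqrt{\det J\,\det(J-2kD)} .
\end{equation}
The first inequality is the static one, and the second contains the whole effect of time dependence.

The instability with a fast activator can also be checked directly. Place $n=\ell+2$ nodes at the angles $\varphi_i=2\pi i/n$, and take for $R$ a reflection whose axis rotates with frequency $\omega$. Equation~\eqref{eq:network} gives
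\begin{equation}\label{eq:ring}
A_{ij}(t)=\frac{k}{n\,c_\ell}\big[1+\cos(\varphi_i+\varphi_j-2\omega t)\big]^\ell ,
\end{equation}
and the rows of $W$ obey
\begin{displaymath}
\dot{\vec w}_1=(J-s_1D)\vec w_1+\omega\vec w_2,\qquad\dot{\vec w}_2=(J-s_2D)\vec w_2-\omega\vec w_1,
\end{displaymath}
with $s_1=k/(\ell+1)$ and $s_2=(2\ell+1)s_1$. For large $s_2$, the determinant of this system is
\begin{displaymath}
\det(J-s_2D)\,\det\big[J-s_1D+\omega^2(J-s_2D)^{-1}\big].
\end{displaymath}
If $f_u>0$ and $\kappa<1/\kappa_c$, choose $s>0$ with $\det(J-sD^{-1})<0$. Set $k=\sqrt\ell$ and $\omega^2=ss_2$, and let $\ell$ grow. The first factor becomes positive and the second tends to $\det(J-sD^{-1})$. A real $4\times4$ matrix with negative determinant has a positive eigenvalue, so the network \eqref{eq:ring} yields the instability for large $\ell$. On the other hand, every snapshot and the averaged network are stable by Eq.~\eqref{eq:classical}.

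Physically, the rotation feeds a strongly damped mode, and the more mobile a species is, the less it loses in this way. An effective diffusivity proportional to $1/D$ is familiar from Taylor dispersion \cite{Taylor}, which Baouche et al.\ recently showed to allow patterns with a fast activator in channel flows \cite{Baouche}. Here there is no flow, as all exchanges are symmetric at all times.

\subsection{Directed networks and instability without self-activation}

Let $D_u\neq D_v$, so that certificates for $\mathrm B$ are diagonal. The lowest level certified by $P$ is the top eigenvalue of the symmetric part of $P^{1/2}JP^{-1/2}$. This matrix has diagonal entries $f_u$ and $g_v$, and off-diagonal entry $(cf_v+g_u/c)/2$ with arbitrary $c>0$. Minimizing the modulus of the latter gives $\lambda_{\mathrm B}=f_u$ if $f_vg_u\leq0$, and $\lambda_{\mathrm B}=\alpha(J)$ otherwise. In the second case $f_u<0$, because $J$ is stable. From Eq.~\eqref{eq:main2},
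\begin{displaymath}
\lambda_{\mathrm{Dir}}=\frac{f_u+g_v}{2}+\sqrt{\frac{(f_u-g_v)^2}{4}+|f_vg_u|}\,.
\end{displaymath}
Table~\ref{tab} collects the resulting conditions.

\begin{table}[h]
\caption{Necessary and sufficient conditions for some network of each kind to destabilize a stable two-species equilibrium, for $\kappa=D_v/D_u\neq1$. The first line is classical.}\label{tab}
\begin{tabular}{ll}
\hline
Support & Condition\\
\hline
static, undirected & $f_u>0$ and $\kappa>\kappa_c$\\
temporal, undirected\qquad\mbox{} & $f_u>0$ and $\max\{\kappa,1/\kappa\}>\kappa_c$\\
temporal, balanced & $f_u>0$\\
temporal, directed & $|f_vg_u|>f_ug_v$\\
\hline
\end{tabular}
\end{table}

Let us observe that no static network, balanced or not, exceeds $\lambda_{\mathrm B}$. Indeed, by triangularizing $L$, its growth rate is the maximum of $\alpha(J+\Lambda D)$ over the Laplacian eigenvalues $\Lambda$, which have $\Re\Lambda\leq0$. For a certificate commuting with $D$, the term $\Lambda D$ adds $2(\Re\Lambda)PD\preceq0$ to the Hermitian form in Eq.~\eqref{eq:certJ}.

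The last line of the Table thus contains an effect that needs both direction and time dependence. For instance, take
\begin{displaymath}
J=\begin{pmatrix}-1&-2\\2&-1\end{pmatrix}.
\end{displaymath}
Every static network and every balanced temporal network has growth rate $-1$, whereas $\lambda_{\mathrm{Dir}}=+1$ for any $D_u\neq D_v$. This Jacobian is normal and has a negative definite symmetric part. Reactivity, which Neubert et al.\ proved necessary for the classical instability \cite{NCM}, is therefore no longer needed. Unequal diffusion remains essential: for $D_u=D_v$ reaction and transport commute, and the growth rate is $\alpha(J)$.

\section{From networks to multi-graphs and hypergraphs}\label{sec:higher}

\subsection{Time-varying structures}

On a multi-graph each species has its own undirected network, as in \cite{Ritchie}. Then $Q=m$, and $D^{(s)}$ has a single positive entry, in position $s$. A positive semi-definite matrix with a vanishing diagonal entry has a vanishing row, so Eq.~\eqref{eq:certD} forces $P$ to be diagonal. Hence $\lambda_{\mathrm U}$ is the infimum of the levels at which Eq.~\eqref{eq:certJ} has a positive diagonal solution.

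For a hypergraph with diffusive-like coupling and no cross-diffusion, the linearized dynamics has again the form \eqref{eq:lin} \cite{Gambuzza,Muolo,Review}. The index $d=1,\dots,Q$ labels the hyperedges with $d+1$ nodes, and $D^{(d)}$ is the Jacobian of the corresponding coupling times its strength, which we assume non-negative. The matrix $L^{(d)}$ has zero row sums. Up to a positive factor depending only on $d$, its off-diagonal entry $(i,j)$ is the total weight of the hyperedges of that size containing $i$ and $j$. We claim that \emph{the supremum of the growth rate over weighted time-varying hypergraphs is exactly $\gamma_{\mathrm U}$.}

Each $L^{(d)}$ is an undirected network Laplacian, which gives the upper bound. Conversely, take any undirected temporal networks $A^{(1)},\dots,A^{(Q)}$, and replace each node $i$ by a group $V_i$ of $Q$ nodes. Give the weight $b_dA^{(d)}_{ij}(t)$ to every set of $d+1$ nodes contained in $V_i\cup V_j$ and meeting both groups. A node of $V_i$ and a node of $V_j$ share $\binom{2Q-2}{d-1}>0$ such sets. On perturbations that are constant within each group, the hypergraph Laplacian thus acts as a positive multiple of the Laplacian of $A^{(d)}$, and we choose $b_d$ to make this multiple one. Every solution on the networks then lifts to the hypergraph, which proves the claim.

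For two species with positive coefficients and ratios $\kappa_d=D_v^{(d)}/D_u^{(d)}$, Eq.~\eqref{eq:certD} reads
\begin{displaymath}
\frac{P_{12}^2}{P_{11}P_{22}}\leq\frac{4\kappa_d}{(1+\kappa_d)^2}\qquad\forall d .
\end{displaymath}
Only the order with the largest $|\log\kappa_d|$ matters. By Eq.~\eqref{eq:swap}, some temporal hypergraph yields the instability if and only if $f_u>0$ and at least one $\kappa_d$ lies outside $[1/\kappa_c,\kappa_c]$.

\subsection{Comparison with static structures}

One may wonder whether non-commuting Laplacians alone could produce the instability with a fast activator. To see that they cannot, we derive an exact test for any given static hypergraph or multi-graph. The argument adapts the elimination of the inhibitor used for skew-gradient PDEs \cite{Yanagida,ChenHu}.

Let $f_u>0$. Then $a=-g_v>f_u$ and $b=-f_vg_u>0$, and by rescaling $v$ we can take $-f_v=g_u=\sqrt b$. Define $\mathcal L_u=-\sum_dD_u^{(d)}L^{(d)}\succeq0$, similarly $\mathcal L_v$, and the symmetric matrix
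\begin{displaymath}
T(\lambda)=(f_u-\lambda)\id-\mathcal L_u-b\,\big[(a+\lambda)\id+\mathcal L_v\big]^{-1}.
\end{displaymath}
\emph{The instability occurs if and only if $T(0)$ has a positive eigenvalue.}

Eliminating $v$ shows that $\lambda>0$ is an eigenvalue of the linearized system exactly when $T(\lambda)$ is singular. The top eigenvalue of $T(\lambda)$ is continuous and tends to $-\infty$, so the condition is sufficient. Conversely, an eigenvector $(\vec u,\vec v)$ with eigenvalue $\lambda$ satisfies
\begin{displaymath}
\lambda|\vec u|^2=\vec u^{\,\dagger}(f_u\id-\mathcal L_u)\vec u-\sqrt b\,\vec u^{\,\dagger}\vec v,\qquad
\lambda|\vec v|^2=-\vec v^{\,\dagger}(a\id+\mathcal L_v)\vec v+\sqrt b\,\vec v^{\,\dagger}\vec u .
\end{displaymath}
Subtracting the imaginary parts and adding the real ones, we get
\begin{displaymath}
\Im\lambda\,\big(|\vec u|^2-|\vec v|^2\big)=0,\qquad(a+\Re\lambda)|\vec v|^2\leq(f_u-\Re\lambda)|\vec u|^2 .
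\end{displaymath}
If $\Re\lambda>0$, the second relation gives $|\vec v|<|\vec u|$, so $\lambda$ is real, and $(a+\lambda)|\vec v|^2<a|\vec u|^2$. Using $T(\lambda)\vec u=0$ and $\sqrt b\,\vec u=[(a+\lambda)\id+\mathcal L_v]\vec v$, we find
\begin{displaymath}
\vec u^{\,\dagger}T(0)\vec u=\lambda\Big(|\vec u|^2-\vec v^{\,\dagger}\big[\id+\lambda(a\id+\mathcal L_v)^{-1}\big]\vec v\Big)\geq\lambda\Big(|\vec u|^2-\frac{a+\lambda}{a}|\vec v|^2\Big)>0,
\end{displaymath}
which proves necessity.

If all $\kappa_d\leq\kappa_c$, then $\mathcal L_v\preceq\kappa_c\mathcal L_u$. Inversion reverses the order of positive definite matrices, hence
\begin{displaymath}
T(0)\preceq f_u\id-\mathcal L_u-b\,(a\id+\kappa_c\mathcal L_u)^{-1}\preceq0 .
\end{displaymath}
The last step holds because $(f_u-s)(a+\kappa_cs)-b=-\det[J-s\diag(1,\kappa_c)]\leq0$ for $s\geq0$. If instead some $\kappa_d>\kappa_c$, a single hyperedge of that order with a suitable weight is destabilizing. A destabilizing static hypergraph therefore exists exactly when $\max_d\kappa_d>\kappa_c$, and the additional range found above is due to time dependence.

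\section{Perspectives and open problems}

We have determined which reaction-diffusion systems can be destabilized by a time-varying support, and at which rate. A particular protocol may shrink the Turing region, as in \cite{CF}. The region accessible to all protocols is instead larger than the static one, and its boundary is given by Eqs.~\eqref{eq:main1} and \eqref{eq:main2}. For the question raised in \cite{Review}, direction and time dependence together can destabilize systems that neither can destabilize alone.

These results have limits. They concern the onset of the instability and do not describe the nonlinear pattern. They optimize over a class of supports, so that for a prescribed temporal network they give only an upper bound. The undirected construction may use many nodes near the threshold, and the optimal rate for a fixed number of nodes remains unknown. The directed construction uses short, strong pulses and does not conserve mass; its optimal rate under a bound on the degrees, or when only some of the diffusion coefficients coincide, is also open. Lastly, it would be natural to seek analogous converse results for periodic and chaotic reference solutions, where they would turn Lyapunov criteria for synchronization into exact ones.

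\end{document}
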